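\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\lb}[1]{\underline{b}^{(#1)}}
\newcommand{\ub}[1]{\bar{b}^{(#1)}}

\title{A Short Proof of the Optimality of Randomized FIFO Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the dispatching of trips to a queue of drivers who may decline offers, move to the tail, or leave. Castro, Ma, Nazerzadeh and Yan proved that their \emph{randomized FIFO mechanisms} attain the first best throughput and the second best revenue in a steady state equilibrium. We give a short, self-contained proof of this theorem in full generality. Assign a value to each position in the queue. Between the mechanism's bins, a driver's value rises exactly as fast as she incurs waiting cost. Inside a bin, the same rate is matched by the expected surplus of her offers over that value. Adding the two rules out all deviations at once. Optimality follows by writing revenue as a weighted average of trip earnings and driver payoffs. The proof uses no induction over bins, no differential equation, and no auxiliary mechanism.
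\end{abstract}

\section{Introduction}\label{sec:intro}

Many marketplaces allocate work through a waiting list. At airports, for example, ridesharing platforms keep drivers in a virtual queue and offer each trip in first-in-first-out (FIFO) order. Some trips pay far more than others, and a driver near the head of the queue loses little by holding out for a good one. Riders tolerate only a few declines, so a modest trip may be canceled before it reaches any of the drivers who would take it.

\citet{castro2021} address this problem with \emph{randomized FIFO mechanisms}. The platform marks out segments of the queue, called bins, and makes the $k$th offer of each trip to a random driver in the $k$th bin. Their main theorem says that, with suitable bins, there is an equilibrium that serves as many riders as possible and earns as much as any mechanism can when drivers are free to choose.

The original proof is long. It separates cases by the number of bins and the level of supply, and then proceeds by induction over the bins. The induction step solves a differential equation for a driver's payoff, compares her problem with a stationary search problem, and excludes rejoining the queue by a further argument by contradiction. Optimality is then inherited from a second mechanism, direct FIFO, which needs its own equilibrium analysis. We show that this machinery can be replaced by a direct accounting of waiting costs.

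\subsection{Our Results}

\paragraph{The model.}
We keep the continuous time, non-atomic model of \citet{castro2021}, with no added assumption on arrival rates, earnings, costs or rider patience.

\paragraph{Main results.}
We reprove their main result (Theorem~3 there, Theorem~\ref{thm:main} here) for every economy and every admissible choice of bins. The proof has two independent parts.

The first part bounds the revenue of an arbitrary mechanism. By Little's Law, revenue is a convex combination of total trip earnings and total driver payoff. The former cannot exceed its first best level, and the latter is capped by the option to rejoin the queue.

The second part shows that randomized FIFO attains the bound. We write down a piecewise linear function $V$ of queue position, and show that a driver starting at position $q$ gets at most $V(q)$ in expectation, whatever she does. A threshold strategy makes every inequality in the argument tight, and is therefore an equilibrium. Declining, leaving and rejoining are all covered by the same inequalities, even for deviations that depend on the driver's history. Apart from Little's Law, the only outside fact we use is the formula for the expected number of Poisson arrivals.

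\subsection{Related Work}\label{sec:related}

\paragraph{Ridesharing platforms.}
The closest work is \citet{castro2021}, which contains the only earlier proof that we know of. The model, the mechanism and the theorem are theirs, and so are the equilibrium strategy and the shape of its continuation payoff. The two ingredients of our revenue bound, the rejoining deviation and the accounting for total payoffs, appear in the proof of their Theorem~2. Our contribution is the direct verification of the equilibrium, and a way of combining those two ingredients that needs no cases. \citet{liu2025} also use lotteries in airport queues. They randomize the position at which a driver enters, whereas the mechanism studied here randomizes who receives an offer.

\paragraph{Queueing mechanisms.}
\citet{naor1969} shows that self-interested agents make a FIFO queue too long. \citet{hassin1985} and \citet{su2004} show how serving the latest arrival first can restore efficiency. \citet{leshno2022} uses randomized offers to reduce mismatch in waiting lists, and \citet{che2023} prove FIFO optimal for a designer who also controls entry, exit and information. In contrast to the last of these, drivers here see the whole state of the queue and come and go as they please.

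\paragraph{Optimal search.}
Equating the cost of search with the expected surplus above a threshold is the reservation value equation of \citet{mccall1970} and \citet{weitzman1979}. \citet[Lemma~1]{kleinberg2016}, building on \citet{weber1992}, substitute this surplus for the cost in order to bound the payoff of every search policy. Our treatment of the time spent inside a bin is a continuous time version of their argument. We combine it with a threshold that rises as the driver advances, which accounts for the time between bins and for rejoining.

\section{Preliminaries}\label{sec:prelim}

Time is continuous, and riders and drivers are non-atomic. Requests for destination $i\in\calL=\{1,\dots,\ell\}$ arrive at rate $\mu_i>0$ and pay the driver $w_i$, where $w_1>\dots>w_\ell\ge0$. A request is withdrawn once it has been declined $P\ge1$ times. Drivers arrive at rate $\lambda>0$. Each unit of time that a driver spends in the queue costs her $c>0$ and costs the platform $c_p\in[0,c]$. A driver who exits after time $\tau$ with earnings $W$ has payoff $W-c\tau$, where $W=0$ if she exits without a rider. These parameters make up an \emph{economy}.

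Positions in a queue of length $Q$ run from the head, $0$, to the tail, $Q$. A \emph{mechanism} decides, possibly at random, to which position a request is offered next, or whether to drop it. The decision may depend on $Q$, on the destination, and on where the request has already been declined. All mechanisms are \emph{transparent and flexible}: a driver sees $Q$, her position and the destination of each offer, and she may decline without losing her place, rejoin at the tail, or leave, all without penalty. We regard a driver who does not join as leaving from the tail on arrival.

A \emph{strategy} gives the probabilities of accepting each trip, of rejoining and of leaving, as functions of position and queue length. A deviating driver may also use her own past observations.

\begin{definition}[Nash equilibrium in steady state]
A strategy $\sigma$ and a length $Q$ form a \emph{Nash equilibrium in steady state} if, when all drivers follow $\sigma$, (i) the queue length stays at $Q$, and (ii) no single driver, at any position in $[0,Q]$, can raise her expected continuation payoff by deviating.
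\end{definition}

If trips to $i$ are completed at rate $y_i$ in a steady state of length $Q$, the \emph{throughput} and the \emph{net revenue} are
\[
T=\sum_i y_i,\qquad R=\sum_i y_iw_i-c_pQ .
\]
Their largest values when drivers obey the platform are the \emph{first best}. The largest net revenue over all mechanisms and their steady state equilibria is the \emph{second best}.

\paragraph{The experience of one driver.}
We spell out the conventions of the non-atomic model, which are those used by \citet{castro2021}. One driver has no effect on aggregate flows. When no one else rejoins, she advances at a speed equal to the rate at which drivers ahead of her exit. If requests are sent at rate $r$ uniformly to a segment of length $b>0$, she receives them as a Poisson process of rate $r/b$ while she is in that segment. Requests may also be sent to a single position. If that position is the head, a driver there receives them without delay. Any other such position is crossed in zero time, with some chance of an offer; the law of these offers will not matter. In all cases, requests that are sent at rate $r$ and accepted with probability $\alpha$ remove drivers at rate $\alpha r$.

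\paragraph{The first best.}
Let $i^*=\max\{i\in\calL:\sum_{j<i}\mu_j<\lambda\}$. Serving the best trips first gives the completion rates
\[
x_i=\mu_i\ \ (i<i^*),\qquad
x_{i^*}=\min\Big\{\mu_{i^*},\ \lambda-\sum_{j<i^*}\mu_j\Big\},\qquad
x_i=0\ \ (i>i^*).
\]
Call the economy \emph{over-supplied} if $\lambda>\sum_i\mu_i$. In that case $i^*=\ell$ and $x=\mu$. Writing $z^+=\max\{z,0\}$, define
\begin{equation}\label{eq:uQ}
u^*=\begin{cases}0&\text{if over-supplied},\\ w_{i^*}&\text{otherwise},\end{cases}
\qquad\quad
Q^*=\frac1c\sum_{i\le i^*}\mu_i(w_i-u^*)=\frac1c\sum_{i\in\calL}\mu_i(w_i-u^*)^+ .
\end{equation}
These will be the payoff of an arriving driver and the length of the queue in equilibrium.

\begin{restatable}[The first best]{proposition}{propFB}\label{prop:fb}
The first best throughput and net revenue are
\[
T_\FB=\sum_i x_i=\min\Big\{\lambda,\sum_i\mu_i\Big\},\qquad
R_\FB=\sum_i x_iw_i=\lambda u^*+cQ^* .
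\]
Moreover, every steady state satisfies $\sum_i y_iw_i\le R_\FB$.
\end{restatable}

\section{The Second Best}\label{sec:sb}

We first bound the revenue of every mechanism, without constructing any of them.

\begin{restatable}[Revenue bound]{proposition}{propSB}\label{prop:sb}
Under any transparent and flexible mechanism, every Nash equilibrium in steady state has net revenue $R\le R_\FB-c_pQ^*$.
\end{restatable}

Propositions~\ref{prop:fb} and~\ref{prop:sb} are proved in Appendix~\ref{app:bench}. Briefly, there are too few trips paying more than $u^*$ to serve every driver. Someone must exit with at most $u^*$, and she would return to the tail if the tail were worth more. Drivers therefore collect at most $\lambda u^*$ per unit of time, and $R$ is a weighted average of what they collect and total trip earnings. The bound uses only the incentives of an arriving driver, so it also covers the steady states of subgame perfect equilibria.

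\section{The Randomized FIFO Mechanism}\label{sec:rand}

An \emph{ordered partition} $(\calL^{(1)},\dots,\calL^{(m)})$ splits $\{1,\dots,i^*\}$ into nonempty blocks of consecutive destinations, listed from the highest earnings to the lowest. Write $\calL^{(<k)}$ and $\calL^{(\le k)}$ for the unions of the first $k-1$ and the first $k$ blocks, and let $v_k=\min_{i\in\calL^{(k)}}w_i$. Thus $v_1>\dots>v_m=w_{i^*}\ge u^*$.

\begin{definition}[Randomized FIFO; \citealp{castro2021}]
Given an ordered partition, the $k$th \emph{bin} is the segment $[\lb{k},\ub{k}]$, where
\begin{equation}\label{eq:bins}
\lb{k}=\frac1c\sum_{i\in\calL^{(<k)}}\mu_i(w_i-v_k),\qquad
\ub{k}=\frac1c\sum_{i\in\calL^{(\le k)}}\mu_i(w_i-v_k).
\end{equation}
For $k=1,\dots,m$, the \emph{randomized FIFO mechanism} makes the $k$th offer of each request to a uniformly random position in the $k$th bin. A request declined $m$ times is dropped.
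\end{definition}

\begin{restatable}[Optimality of randomized FIFO]{theorem}{thmMain}\label{thm:main}
Fix any economy and any ordered partition with $m\le\min\{i^*,P\}$ blocks. The randomized FIFO mechanism has a Nash equilibrium in steady state with the first best throughput and the second best net revenue. This revenue equals $R_\FB-c_pQ^*$, and is thus the first best when $c_p=0$. The equilibrium continuation payoff is non-negative and non-increasing in queue position.
\end{restatable}

The proof is in Appendix~\ref{app:main}. It uses the function $V$ in Figure~\ref{fig:V}, which equals $v_k$ on the $k$th bin, equals $u^*$ at the tail, and is linear on the gaps in between. Drivers accept trips that pay more than $V$ and decline those that pay less.

Intuitively, waiting is repaid in two ways. In a gap there are no offers, but moving forward raises $V$ at rate $c$. In a bin $V$ is flat, but offers bring surplus above $V$ at expected rate $c$. A driver who collects all of this breaks even on her wait, and is left with the value of her starting position. Declining surplus, accepting less than $V$, leaving and rejoining can only forfeit some of it.

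\begin{figure}[t]
\centering
\begin{tikzpicture}[yscale=0.75]
\draw[->] (0,0)--(12.7,0) node[right]{$q$};
\draw[->] (0,0)--(0,3.6) node[above]{$V(q)$};
\draw[thick] (0,3)--(2,3)--(4,1.6)--(7.5,1.6)--(12,0);
\draw[line width=1mm] (0,0)--(2,0) (4,0)--(7.5,0);
\draw[dotted] (2,0)--(2,3) (4,0)--(4,1.6) (7.5,0)--(7.5,1.6) (0,1.6)--(4,1.6);
\node[left] at (0,3){$v_1$}; \node[left] at (0,1.6){$v_2$};
\node[below] at (0,0){$\lb{1}$}; \node[below] at (2,0){$\ub{1}$};
\node[below] at (4,0){$\lb{2}$}; \node[below] at (7.5,0){$\ub{2}$};
\node[below] at (12,0){$Q^*$};
\end{tikzpicture}
\caption{The function $V$ with two bins in an over-supplied economy.}\label{fig:V}
\end{figure}

\begin{example}
We use the numbers of Example~2 in \citet{castro2021}: $\mu=(1,6,3)$, $w=(75,25,15)$, $\lambda=8$, $c=c_p=1/3$, $P=2$, and blocks $\{1\}$ and $\{2,3\}$. Then $x=(1,6,1)$, $u^*=15$ and $Q^*=360$, and the bins are $\{0\}$ and $[180,360]$. In the gap, drivers advance at speed $1$ and $V(q)=75-q/3$, so $V$ rises at rate $1/3$. In the second bin $V=15$, and trips to destination~2 reach a driver at rate $6/180$ with surplus $10$ each, again a rate of $1/3$. The net revenue is $240-360/3=120$. \qed
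\end{example}

\subsection{Discussion}

The proof explains the formulas in \eqref{eq:bins}. Requiring surplus to arrive at rate $c$ fixes the length of each bin, and requiring $V$ to rise at rate $c$ fixes the length of each gap. Laying these lengths end to end from the head gives \eqref{eq:bins}.

As in \citet{castro2021}, the theorem asserts that an optimal equilibrium exists. It cannot be extended to all equilibria of all economies. Take $\ell=1$, $\lambda=\mu_1$ and $w_1>0$. For every $Q\in[0,\mu_1w_1/c]$, it is a steady state equilibrium for all drivers to join and accept a trip at the head, and the revenue $\mu_1w_1-c_pQ$ varies with $Q$ whenever $c_p>0$.

\section{Conclusion}

The optimality of randomized FIFO comes down to two identities for the lengths of bins and gaps, together with Little's Law. The identities say that waiting is repaid at exactly its cost throughout the queue, which gives the equilibrium. Little's Law and the freedom to rejoin show that no mechanism earns more.

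\begin{thebibliography}{99}

\bibitem[Br\'emaud(1981)]{bremaud1981}
P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem[Castro et~al.(2021)]{castro2021}
F.~Castro, H.~Ma, H.~Nazerzadeh, and C.~Yan. Randomized FIFO mechanisms. arXiv:2111.10706, 2021.

\bibitem[Che and Tercieux(2023)]{che2023}
Y.-K. Che and O.~Tercieux. Optimal queue design. arXiv:2307.07746, 2023.

\bibitem[Hassin(1985)]{hassin1985}
R.~Hassin. On the optimality of first come last served queues. \emph{Econometrica}, 53(1):201--202, 1985.

\bibitem[Kleinberg et~al.(2016)]{kleinberg2016}
R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates search. arXiv:1603.07682, 2016.

\bibitem[Leshno(2022)]{leshno2022}
J.~D. Leshno. Dynamic matching in overloaded waiting lists. \emph{American Economic Review}, 112(12):3876--3910, 2022.

\bibitem[Little(1961)]{little1961}
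J.~D.~C. Little. A proof for the queuing formula $L=\lambda W$. \emph{Operations Research}, 9(3):383--387, 1961.

\bibitem[Liu et~al.(2025)]{liu2025}
T.~Liu, Y.~Yin, and V.~Subramanian. Managing ride-sourcing drivers at transportation terminals: a lottery-based queueing approach. arXiv:2509.25071, 2025.

\bibitem[McCall(1970)]{mccall1970}
J.~J. McCall. Economics of information and job search. \emph{Quarterly Journal of Economics}, 84(1):113--126, 1970.

\bibitem[Naor(1969)]{naor1969}
P.~Naor. The regulation of queue size by levying tolls. \emph{Econometrica}, 37(1):15--24, 1969.

\bibitem[Su and Zenios(2004)]{su2004}
X.~Su and S.~Zenios. Patient choice in kidney allocation: the role of the queueing discipline. \emph{Manufacturing \& Service Operations Management}, 6(4):280--301, 2004.

\bibitem[Weber(1992)]{weber1992}
R.~Weber. On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability}, 2(4):1024--1033, 1992.

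\bibitem[Weitzman(1979)]{weitzman1979}
M.~L. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\appendix

\section{Proofs}

We use two standard facts. \emph{Little's Law} \citep{little1961} says that in steady state the queue length equals the arrival rate times the mean time an arriving driver spends in the queue. The \emph{Poisson counting formula} \citep[Chapter~II]{bremaud1981} says that $\E\int H_t\,dN_t=\eta\,\E\int H_t\,dt$ whenever $N$ is a Poisson process of rate $\eta$ and $H\ge0$ is predictable, i.e.\ determined by the past. In particular, the expected number of offers a driver receives in a bin of positive length is their rate times her expected time there, whatever rule she follows.

\subsection{The First Best and the Second Best}\label{app:bench}

\propFB*

\begin{proof}
The definitions give $\sum_i x_i=\min\{\lambda,\sum_i\mu_i\}$. They also give $u^*\sum_i x_i=\lambda u^*$, and $x_i(w_i-u^*)=\mu_i(w_i-u^*)^+$ for every $i$. Hence $\sum_i x_iw_i=\lambda u^*+cQ^*$. Any steady state has $0\le y_i\le\mu_i$ and $\sum_i y_i\le\lambda$, so $T\le\sum_i x_i$ and
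\[
R\le\sum_i y_iw_i=u^*\sum_i y_i+\sum_i y_i(w_i-u^*)\le\lambda u^*+cQ^* .
\]
Obedient drivers attain both bounds with $y=x$ and an empty queue.
\end{proof}

\propSB*

\begin{proof}
Let $W$ and $\tau$ be the earnings and the total waiting time of an arriving driver in equilibrium, and let $u=\E[W-c\tau]$.

We claim that $u\le u^*$. By the definitions of $i^*$ and $u^*$, trips paying more than $u^*$ arrive at a total rate below $\lambda$. So the event $A=\{W\le u^*\}$ has positive probability. Let the driver follow the equilibrium strategy, except that when she is about to exit with at most $u^*$, she goes to the tail instead and follows that strategy afresh. This changes her expected payoff by $\E[(u-W)\mathbf 1_A]$, which would be positive if $u>u^*$.\footnote{The argument survives if deviations must be memoryless. If $u>u^*$, then $\Pr(A)<1$ because $\E[W]\ge u$. Going to the tail \emph{every} time she is about to exit with at most $u^*$ then gains $\E[(u-W)\mathbf 1_A]/(1-\Pr(A))>0$.} This proves the claim.

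Little's Law gives $\lambda u=\sum_i y_iw_i-cQ$. Eliminating $Q$, and using $0\le c_p\le c$ and Proposition~\ref{prop:fb},
\[
R=\Big(1-\frac{c_p}{c}\Big)\sum_i y_iw_i+\frac{c_p}{c}\,\lambda u
\ \le\ \Big(1-\frac{c_p}{c}\Big)R_\FB+\frac{c_p}{c}\,\lambda u^*
=R_\FB-c_pQ^* .\qedhere
\]
\end{proof}

\subsection{Optimality of Randomized FIFO}\label{app:main}

\thmMain*

\begin{proof}
By Propositions~\ref{prop:fb} and~\ref{prop:sb}, the claims on throughput and revenue follow once we find an equilibrium with completion rates $x$ and queue length $Q^*$.

\medskip
\noindent\emph{Step 1: the function $V$.}
Set $v_{m+1}=u^*$, $\lb{m+1}=Q^*$ and $s_k=\sum_{i\in\calL^{(\le k)}}x_i>0$. By \eqref{eq:uQ}, the first formula in \eqref{eq:bins} then holds for $k=m+1$ too. Subtracting the formulas in \eqref{eq:bins} gives, for $k=1,\dots,m$,
\begin{align}
c\,\big(\ub{k}-\lb{k}\big)&=\sum_{i\in\calL^{(k)}}\mu_i(w_i-v_k),\label{eq:bin}\\
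c\,\big(\lb{k+1}-\ub{k}\big)&=s_k\,(v_k-v_{k+1}).\label{eq:gap}
\end{align}
In \eqref{eq:gap} we have replaced $\mu_i$ by $x_i$. This changes a term only if $k=m$ and $x_{i^*}<\mu_{i^*}$, and then $v_m=v_{m+1}$, so both sides vanish.

Since $\lb{1}=0$, these identities show that the bins are disjoint and lie in order inside $[0,Q^*]$. Call $(\ub{k},\lb{k+1})$ the $k$th \emph{gap}; it is empty exactly when $v_k=v_{k+1}$. Let $V$ equal $v_k$ on the $k$th bin and $u^*$ at $Q^*$, and interpolate linearly on the gaps. Then $V$ is continuous and non-increasing, with $V\ge V(Q^*)=u^*\ge0$. By \eqref{eq:gap}, its slope on the $k$th gap is $-c/s_k$.

\medskip
\noindent\emph{Step 2: the steady state.}
At queue length $Q^*$, define the strategy $\sigma^*$ as follows.
\begin{itemize}
\item Join with probability $T_\FB/\lambda$. After joining, never rejoin or leave without a rider.
\item At position $q$, accept a trip to $i$ if $w_i>V(q)$, decline it if $w_i<V(q)$, and accept it with probability $x_i/\mu_i$ if $w_i=V(q)$.
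\end{itemize}
Suppose all drivers follow $\sigma^*$. A request for $i\in\calL^{(k)}$ is declined in the first $k-1$ bins, reaches the $k$th bin because $k\le P$, and is accepted there with probability $x_i/\mu_i$. This probability is $1$ unless $i=i^*$, in which case the bin is the last one. Requests for $i>i^*$ are always declined. So the completion rates are $x$, drivers join and exit at the same rate $T_\FB$, and the length stays at $Q^*$. We also see that:
\begin{enumerate}[(i)]
\item in the $k$th gap, a driver receives no offers and advances at speed $s_k$;
\item the $k$th bin receives requests for each $i\in\calL^{(k)}$ at rate $\mu_i$, and every other request it receives pays less than $v_k$.
\end{enumerate}

\medskip
\noindent\emph{Step 3: no deviation is profitable.}
Let one driver start at $q\in[0,Q^*]$ and follow any rule, while the others follow $\sigma^*$. Say that she exits after time $\tau$, from position $q'$, with earnings $W$. We may assume $\E[\tau]<\infty$, since otherwise her expected payoff is $-\infty$. This assumption holds under $\sigma^*$: she advances at speed at least $s_1$ until she exits or reaches the first bin, where she exits at once if $\ub{1}=0$ and at rate $s_1/\ub{1}$ otherwise.

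Let $G$ be her total time in gaps, and $B$ her total time in bins of positive length. The \emph{surplus} of an offer for $i$ received at position $p$ is $(w_i-V(p))^+$. Let $S$ be the total surplus of all the offers she receives, accepted or not. We make four observations.

\begin{enumerate}[(a)]
\item $\tau\ge G+B$. Equality holds under $\sigma^*$, because the remaining positions are finitely many points at which she does not wait.

\item $V(q')\le V(q)+cG$. Indeed, by (i) and the slope of $V$, the value of her position rises at rate $c$ in gaps, and it is constant in bins. So equality holds if she never rejoins, as under $\sigma^*$. If she does rejoin, the same reasoning from her last visit to the tail gives $V(q')\le V(Q^*)+cG\le V(q)+cG$.

\item $W\le V(q')+S$. If she takes a trip, its surplus is part of $S$; if not, $W=0\le V(q')$. Equality holds under $\sigma^*$, since she then declines no offer with positive surplus and accepts none below $V$. She exits without a rider only by not joining an over-supplied queue, where $V(Q^*)=0$.

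\item $\E[S]=c\,\E[B]$. Indeed, if the $k$th bin has positive length, then by (ii) and \eqref{eq:bin} surplus arrives there at expected rate
\[
\sum_{i\in\calL^{(k)}}\frac{\mu_i}{\ub{k}-\lb{k}}\,(w_i-v_k)=c ,
\]
and the Poisson counting formula applies. If the bin is a single point, (ii) and \eqref{eq:bin} show that no offer there has positive surplus.
\end{enumerate}

Combining (a)--(d),
\[
\E[W-c\tau]\ \le\ \E\big[V(q)+cG+S-c(G+B)\big]\ =\ V(q),
\]
with equality under $\sigma^*$. Hence $\sigma^*$ is a best response at every position, and $(\sigma^*,Q^*)$ is the required equilibrium. Its continuation payoff is $V$, which is non-negative and non-increasing.
\end{proof}

\end{document}
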